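\documentclass[onecolumn]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\cC}{\mathcal{C}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\GL}{\mathrm{GL}}

\title{Asymptotically optimal insdel codes from determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Insdel codes protect data against insertions and deletions. Kong, Tamo and Wei showed that a largest $q$-ary insdel code of fixed length $n$ and edit distance $d$ has $(1\pm o(1))\,q^{n-d/2+1}/\binom{n}{d/2-1}$ codewords as $q\to\infty$. Their lower bound rests on Kahn's hypergraph matching theorem, and thus on the R\"odl nibble. We give a short, self-contained proof that uses only elementary algebra and produces the codes explicitly. The symbols are column vectors, so a received word is a square matrix, and its determinant identifies the deleted positions. We also derive the non-asymptotic upper bound of Kong, Tamo and Wei by direct counting, without linear programming.
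\end{abstract}

\section{Introduction}

The \emph{edit distance} between two words is the least number of insertions and deletions that turn one into the other. An \emph{$(n,d)_q$ insdel code} is a set of words of length $n$ over $q$ symbols whose pairwise edit distances are at least $d$. We write $D_q(n,d)$ for the largest size of such a code. Words of equal length are at even distance, so $d$ is even throughout.

Bounds for these codes go back to Levenshtein \cite{Lev66}, who later gave estimates for all $n$, $d$ and $q$ \cite{Lev02}. Kulkarni and Kiyavash \cite{KK13} obtained further upper bounds by viewing codes as matchings in a hypergraph. Over large alphabets, Levenshtein \cite{Lev92} found the asymptotics for $d=4$, and Bours \cite{Bours95} studied $d=2n-2$ by means of block designs. Kong, Tamo and Wei \cite{KTW24} settled all fixed $n$ and $d$ with $4\le d\le 2n-2$ by proving that
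\begin{equation}\label{eq:main}
D_q(n,d)=(1\pm o(1))\,\frac{q^{n-\frac d2+1}}{\binom{n}{\frac d2-1}}\qquad\text{as }q\to\infty .
\end{equation}

The hard half of \eqref{eq:main} is the lower bound. In \cite{KTW24} it is deduced from Kahn's matching theorem \cite{Kahn96}, in a form given by Liu and Shangguan \cite{LS}, and from Levenshtein's formula for intersections of insertion spheres \cite{Lev01}. Xie, Sun and Ge \cite{XSG26} recently proved the covering analogue of \eqref{eq:main} from a direct codegree estimate and Pippenger's theorem \cite[Theorem~4.7.1]{AS}. Discarding the overlapping edges of their cover also yields the lower bound in \eqref{eq:main}. Both routes leave the construction to a general theorem descended from R\"odl's nibble \cite{Rodl85}, which builds a matching in many random rounds while controlling the degrees of what remains. For the related problem of packing unordered sets, explicit versions of R\"odl's packings were given by Kuzjurin \cite{Kuz98}.

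This paper proves \eqref{eq:main}, and both bounds of \cite{KTW24} behind it, from first principles.
\begin{itemize}
\item {\bf Upper Bound:} We recover the explicit sphere-packing bound of \cite{KTW24} by adding up three counts. These counts are special cases or close variants of the constraints in their linear program. Neither the program nor its dual is needed.
\item {\bf Lower Bound:} This is our main contribution. We replace the matching theorem by an explicit code. Its codewords are the products $\bX\bG$, where $\bG$ is one fixed matrix and $\bX$ is a square matrix subject to one condition on its determinant. The proof needs Vandermonde determinants, the product rule for derivatives, and the infinitude of primes. It involves no randomness, iteration or codegree estimate.
\end{itemize}
The paper \cite{KTW24} also refines the Gilbert--Varshamov-type bound as $n\to\infty$. That result is independent of \eqref{eq:main} and is not treated here.

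The construction draws on several known ideas. The closest is Wilson's cyclotomic method \cite{Wilson72}, which obtains a block design from the orbit of a block whose \emph{differences} lie in distinct cosets of a multiplicative subgroup. We use maximal minors in place of differences. Our $\bG$ generates a twisted Reed--Solomon code \cite{BPR17}, taken over a ring, and minors that encode subset sums appear already in \cite{RL89}. Passing to power sums by a logarithmic derivative is familiar from the decoding of BCH codes. The last step pairs a code that locates deletions with an erasure code, as is done with synchronization strings \cite{HS21}. We are not aware of an earlier proof of \eqref{eq:main} along these lines.

Section~\ref{sec:prelim} fixes notation and states the results. The upper bound is proved in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}. The two proofs are independent.

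\section{Preliminaries and main results}\label{sec:prelim}

\subsection{Notations and preliminary results}

Let $[n]=\{1,\dots,n\}$ and $(q)_j=q(q-1)\cdots(q-j+1)$. We always assume $4\le d\le 2n-2$ and put
\[
t\triangleq\frac d2-1,\qquad k\triangleq n-t,\qquad N\triangleq\binom nk=\binom nt .
\]
Thus $2\le k\le n-1$, and the main term of \eqref{eq:main} is $q^k/N$. For a word $\bc$ of length $n$ and $J\subseteq[n]$, we write $\bc|_J$ for the subsequence in the positions $J$. It is a \emph{$k$-subsequence} if $|J|=k$. Likewise, $\bG|_J$ consists of the columns of a matrix $\bG$ indexed by $J$, in increasing order.

The symbols that survive a sequence of edits form a common subsequence of the initial and final words. Conversely, one can pass between two words by deleting down to any common subsequence and then inserting. Hence two words of length $n$ whose longest common subsequence has length $l$ are at distance $2(n-l)$. This gives the usual criterion.

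\begin{lemma}\label{lem:criterion}
A set $\cC\subseteq[q]^n$ is an $(n,d)_q$ insdel code if and only if no two distinct codewords share a $k$-subsequence.
\end{lemma}

\subsection{Upper bounds on $D_q(n,d)$}

The following is the upper bound of Kong, Tamo and Wei, rewritten in terms of $k$, $t$ and $N$.

\begin{theorem}[{\cite[Theorem II.6]{KTW24}}]\label{thm:upper}
If $k\ge4$, that is, $d\le 2n-6$, then
\begin{equation}\label{eq:upper}
D_q(n,d)\le\frac{(q)_k}{N}+\frac{k(n-1)(q)_{k-1}}{2N}
+\sum_{j=\lceil k/2\rceil+1}^{k-2}\frac{\binom qj j^k}{\binom{n-2k+2j}{t}}
+\sum_{j=1}^{\lceil k/2\rceil}\binom qj j^k .
\end{equation}
In the remaining cases $k=2$ and $k=3$,
\begin{equation}\label{eq:upper-small}
D_q(n,2n-2)\le\frac{(q)_2}{\binom n2}+q,\qquad
D_q(n,2n-4)\le\frac{(q)_3}{\binom n3}+3q^2-q .
\end{equation}
\end{theorem}

For fixed $n$ and $d$, each of these bounds is $q^k/N+O(q^{k-1})$.

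\subsection{Lower bounds on $D_q(n,d)$}

As $q\to\infty$, Levenshtein's lower bound \cite{Lev02} is asymptotic to $q^k/N^2$. Kong, Tamo and Wei \cite[Theorem II.10]{KTW24} raised it to $(1-o(1))q^k/N$. We prove their bound in the following explicit form.

\begin{theorem}\label{thm:lower}
Let $p>2^n$ be a prime and let $Q=p^{k(N+1)}$. For every integer $q\ge n!\,Q$,
\begin{equation}\label{eq:lower}
D_q(n,d)\ge\left(1-\frac{k+N}{p}\right)\frac{(q-n!\,Q)^k}{N}.
\end{equation}
\end{theorem}

Fixing $p$ in \eqref{eq:lower} gives $\liminf_{q\to\infty}N D_q(n,d)/q^k\ge 1-(k+N)/p$. Since $p$ can be arbitrarily large, the lower limit is at least $1$. Together with Theorem~\ref{thm:upper}, this proves \eqref{eq:main}.

\begin{corollary}[{\cite[Corollary II.1]{KTW24}}]\label{cor:main}
For fixed $n$ and $d$ with $4\le d\le 2n-2$, we have $D_q(n,d)=(1\pm o(1))\,q^k/N$ as $q\to\infty$ through all integers.
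\end{corollary}

We have not tried to optimize the error terms in \eqref{eq:lower}, and we do not claim that they improve on what quantitative versions of the nibble would give.

\section{Upper bounds on the size of insdel codes}\label{sec:upper}

In this section we count $k$-subsequences, sorted by their number of distinct symbols. Only the first paragraph of the proof is needed for Corollary~\ref{cor:main}.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:upper}]
Let $\cC$ be an $(n,d)_q$ insdel code. By Lemma~\ref{lem:criterion}, each word of $[q]^k$ is a subsequence of at most one codeword. A codeword with no repeated symbol has $N$ different $k$-subsequences, none with a repeated symbol. Every other codeword has a $k$-subsequence with a repeated symbol. Hence
\[
|\cC|\le \frac{(q)_k}{N}+q^k-(q)_k .
\]
This is $q^k/N+O(q^{k-1})$. It implies \eqref{eq:upper-small}, since $q^2-(q)_2=q$ and $q^3-(q)_3=3q^2-2q$.

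Now let $k\ge4$ and $\rho=\lfloor k/2\rfloor$. Let $x_r$ count the codewords with exactly $n-r$ distinct symbols, and let $b_j$ count the words of $[q]^k$ with exactly $j$ distinct symbols. Then $b_{k-1}=\binom k2(q)_{k-1}$ and $b_j\le\binom qj j^k$.
\begin{enumerate}
\item A codeword counted by $x_r$ has at least $\binom{n-r}{k}$ different $k$-subsequences with no repeated symbol. So $Nx_0+\binom{n-1}{k}x_1\le(q)_k$, that is,
\[
x_0+x_1\le \frac{(q)_k}{N}+\frac kn\,x_1 .
\]
\item Let $r\le\rho$. In a codeword counted by $x_r$, at most $r$ of the $n-r$ symbols are repeated, so at least $n-2r\ge t$ symbols occur exactly once. Deleting any $t$ of these leaves a word with $k-r$ distinct symbols, and different choices leave different words. So
\[
x_r\le b_{k-r}\Big/\binom{n-2r}{t}.
\]
\item Let $r\ge\rho$. In a codeword counted by $x_r$, choose $\rho$ positions that repeat an earlier symbol, together with the first occurrences of these symbols. Extend these at most $2\rho$ positions to $k$ positions. The resulting subsequence has at most $k-\rho=\lceil k/2\rceil$ distinct symbols. So
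\[
\sum_{r\ge\rho}x_r\le\sum_{j=1}^{\lceil k/2\rceil}b_j .
\]
\end{enumerate}
By 2), $x_1\le\binom k2(q)_{k-1}/\binom{n-2}{k-2}=\binom n2(q)_{k-1}/N$. Then 1) bounds $x_0+x_1$ by the first two terms of \eqref{eq:upper}. By 2) with $j=k-r$, the third term bounds $\sum_{r=2}^{\rho-1}x_r$. By 3), the last term bounds the number of remaining codewords.
\end{IEEEproof}

\section{Lower bounds on the size of insdel codes}\label{sec:lower}

In this section we first build a nearly perfect code over an alphabet of size $Q$, and then pass to all larger alphabets.

\subsection{A code that locates its deletions}

Fix a prime $p>2^n$ and let
\[
R\triangleq\Fp[z]/(z^{N+1}).
\]
An element of $R$ is a unit exactly when its constant term is nonzero. The alphabet is the set $R^k$ of column vectors, which has size $Q$. A word of length $n$ is then a $k\times n$ matrix over $R$, and its $k$-subsequences are its $k\times k$ submatrices. List the $k$-subsets of $[n]$ as $J_1,\dots,J_N$.

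\begin{lemma}\label{lem:matrix}
There are a $k\times n$ matrix $\bG$ over $R$ and a group homomorphism $h:\GL_k(R)\to(\Fp,+)$ such that, for every $i\in[N]$, the matrix $\bG|_{J_i}$ is invertible and $h(\bG|_{J_i})=i$.
\end{lemma}

\begin{IEEEproof}
Let $a_j=2^{j-1}\in\Fp$ for $j\in[n]$, and let $s_i=\sum_{j\in J_i}a_j$. Since $p>2^n$, the $a_j$ are distinct, and $s_1,\dots,s_N$ are distinct and nonzero. Let the $j$th column of $\bG$ be
\[
\bigl(1,\ a_j,\ \dots,\ a_j^{k-2},\ a_j^{k-1}-z\,a_j^{k}\bigr)^{T}.
\]
The elements $a_j$ with $j\in J_i$ are the roots of a polynomial $x^k-s_ix^{k-1}+\cdots$. So the row $(a_j^k)_{j\in J_i}$ equals $s_i\,(a_j^{k-1})_{j\in J_i}$ plus a linear combination of the first $k-1$ rows of $\bG|_{J_i}$. Therefore
\[
\det\bG|_{J_i}=v_i\,(1-s_iz),
\]
where $v_i\in\Fp\setminus\{0\}$ is the Vandermonde determinant of $(a_j)_{j\in J_i}$. This is a unit, so $\bG|_{J_i}$ is invertible.

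The operator $z\frac{d}{dz}$ sends $z^e$ to $ez^e$, so it is well defined on $R$. For a unit $u\in R$, put
\[
L(u)\triangleq-u^{-1}\cdot z\frac{du}{dz}.
\]
The product rule gives $L(uw)=L(u)+L(w)$. Moreover,
\[
L\bigl(\det\bG|_{J_i}\bigr)=\frac{s_iz}{1-s_iz}=s_iz+s_i^2z^2+\dots+s_i^Nz^N .
\]
These $N$ elements of $R$ are linearly independent over $\Fp$, because their coefficient matrix has determinant $\prod_i s_i\prod_{i<j}(s_j-s_i)\ne0$. Hence some $\Fp$-linear map $\ell:R\to\Fp$ sends the $i$th of them to $i$, for all $i\in[N]$. Take $h(\bX)=\ell(L(\det\bX))$.
\end{IEEEproof}

In the word $\bX\bG$, the subsequence in positions $J_i$ has $h$-value $h(\bX)+i$. If the permitted values of $h(\bX)$ are spaced $N$ apart, the subsequence therefore reveals $i$. This restriction costs a factor of about $N$, as \eqref{eq:main} allows.

\begin{lemma}\label{lem:code}
There is a code $\cC\subseteq(R^k)^n$ with
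\[
|\cC|\ge\left(1-\frac{k+N}{p}\right)\frac{Q^k}{N}
\]
such that the map $(\bc,i)\mapsto\bc|_{J_i}$ is injective on $\cC\times[N]$.
\end{lemma}

\begin{IEEEproof}
Take $\bG$ and $h$ from Lemma~\ref{lem:matrix}. Let $A=\{0,N,2N,\dots,(\lfloor p/N\rfloor-1)N\}$, viewed in $\Fp$, and define
\[
\cC\triangleq\{\bX\bG:\ \bX\in\GL_k(R),\ h(\bX)\in A\}.
\]
Suppose that $\bX\bG|_{J_i}=\bY\bG|_{J_j}$, where $\bX,\bY\in\GL_k(R)$ and $h(\bX),h(\bY)\in A$. Applying $h$ gives
\[
h(\bX)+i=h(\bY)+j .
\]
The sums of an element of $A$ and an element of $[N]$ run once through the integers $1,\dots,N\lfloor p/N\rfloor$, so they are distinct modulo $p$. Hence $i=j$, and then $\bX=\bY$ because $\bG|_{J_i}$ is invertible. This proves injectivity, and also shows that different matrices $\bX$ give different codewords.

It remains to count these matrices. There are $Q^k$ matrices of size $k\times k$ over $R$, and such a matrix is invertible exactly when its matrix of constant terms is invertible over $\Fp$. Thus $|\GL_k(R)|=Q^k\prod_{e=1}^{k}(1-p^{-e})\ge Q^k(1-k/p)$. The homomorphism $h$ takes the value $1$, so it is onto and its $p$ fibers have equal size. Therefore
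\[
|\cC|=\frac{\lfloor p/N\rfloor}{p}\,|\GL_k(R)|
\ge\left(1-\frac Np\right)\left(1-\frac kp\right)\frac{Q^k}{N},
\]
which implies the stated bound.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Deletions at known positions are erasures, so a Reed--Solomon code can fill the rest of a larger alphabet.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}]
Choose an integer $m\equiv1\pmod{n!}$ with $q/Q-n!<m\le q/Q$. It is positive because $q\ge n!\,Q$. The alphabet $R^k\times\mathbb{Z}_m$ has $Qm\le q$ symbols, so we may regard it as a subset of $[q]$. For each $\bc=(c_1,\dots,c_n)$ in the code $\cC$ of Lemma~\ref{lem:code} and each of the $m^k$ polynomials $f\in\mathbb{Z}_m[x]$ of degree less than $k$, form the word
\[
\bigl((c_1,f(1)),\ (c_2,f(2)),\ \dots,\ (c_n,f(n))\bigr).
\]
Consider a $k$-subsequence of such a word. By Lemma~\ref{lem:code}, its first components determine both $\bc$ and the set $J$ of positions. Its second components then give the values of $f$ on $J$. These determine $f$, because the Vandermonde determinant of $J$ is a product of positive integers less than $n$, and so is a unit modulo $m$.

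Thus different pairs $(\bc,f)$ give words with no common $k$-subsequence. By Lemma~\ref{lem:criterion},
\[
D_q(n,d)\ge m^k|\cC|\ge\left(1-\frac{k+N}{p}\right)\frac{(Qm)^k}{N}.
\]
Since $Qm>q-n!\,Q\ge0$ and $k+N\le2^n<p$, this gives \eqref{eq:lower}.
\end{IEEEproof}

\begin{remark}
The proof also describes a decoder for $t$ deletions. One evaluation of $h$ on the first components of the received word gives the surviving positions. Two $k\times k$ matrix inversions, over $R$ and over $\mathbb{Z}_m$, then recover $\bX$ and $f$.
\end{remark}

\end{document}
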